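# A deterministic truthful EPTAS for related machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

In makespan scheduling on related machines ($Q||C_{\max}$), each machine may belong to an agent who alone knows its speed. Christodoulou and Kovács showed that a deterministic truthful PTAS exists. Their scheme, like the other truthful schemes known for this problem, runs in time polynomial in the number of jobs with a degree that grows with $1/\epsilon$. Without incentive constraints there are *efficient* schemes (EPTAS's), in which the degree is an absolute constant.

We give a deterministic truthful EPTAS. On an input of length $\langle I\rangle$, it computes a $(1+\epsilon)$-approximate schedule and the payments in time
$$2^{O(\epsilon^{-1}\log^2(1/\epsilon))}+\langle I\rangle^{O(1)}.$$
Under the Exponential Time Hypothesis, the power of $1/\epsilon$ in the exponent cannot be lowered, even for algorithms that ignore incentives.

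## 1 Introduction

A basic question of algorithmic mechanism design, going back to Nisan and Ronen [19], is how much harder an optimization problem becomes when its input has to be elicited from selfish agents. Scheduling on related machines is the standard test case for agents with one private parameter. There are $n$ jobs with public sizes $p_j$, and $m$ machines with private speeds $s_i$. A machine that receives jobs of total size $W$, its *work*, finishes at time $W/s_i$ and incurs this time as its cost. The goal is to minimize the latest finish time, the *makespan*.

A *mechanism* collects the speeds, allocates the jobs and pays the machines. It is *truthful* if reporting the true speed is a dominant strategy for every machine. By the results of Myerson [18] and of Archer and Tardos [2], suitable payments exist exactly when the allocation algorithm is *monotone*: a machine that raises its reported speed never receives less work.

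The problem is strongly NP-hard, so an approximation scheme is the best one can expect, and monotone schemes exist [6, 7, 10]. These are dynamic programs with $n^{f(1/\epsilon)}$ states. Without incentives, running time $f(1/\epsilon)\cdot\langle I\rangle^{O(1)}$ is achievable [12]. This raises the question whether truthfulness forces the accuracy into the exponent of $n$. We show that it does not.

### 1.1 Related Work

Archer and Tardos [2] showed that a lexicographically minimal optimal schedule is monotone, and gave a randomized 3-approximation that is truthful in expectation. Deterministic ratios of 5 and 2.8 were obtained by Andelman, Azar and Sorani [1] and by Kovács [16]. Dhangwatnotai et al. [7] found a PTAS that is truthful in expectation. Christodoulou and Kovács [6] gave the first deterministic truthful PTAS, based on a graph with $m\cdot n^{O(\epsilon^{-1}\log(1/\epsilon))}$ vertices. Epstein, Levin and van Stee [10] simplified it and covered further objectives. To our knowledge no truthful EPTAS was known, even in expectation.

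For the purely algorithmic problem, the PTAS of Hochbaum and Shmoys [11] was improved to an EPTAS by Jansen [12]. With $k=1/\epsilon$, the dependence on the accuracy was later reduced to $2^{O(k\log^4k)}$ by Jansen, Klein and Verschae [14], to $2^{O(k\log^3k\log\log k)}$ by Berndt et al. [3], and to $2^{O(k\log^2k)}$ by Jansen, Schumacher and Solis-Oba (see [13, Table 1]). The current record is Jansen's $2^{O(k\log k)}$ [13]. Chen, Jansen and Zhang [5] proved that the Exponential Time Hypothesis (ETH) excludes time $2^{O(k^{1-\eta})}+\langle I\rangle^{O(1)}$ for every $\eta>0$, already on identical machines.

### 1.2 Our results and techniques

We give a deterministic monotone $(1+\epsilon)$-approximation for $Q||C_{\max}$ with running time $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}+\langle I\rangle^{O(1)}$ (Theorems 4 and 5). Payments are computed within the same bound (Corollary 1). There is no restriction on the speeds, the job sizes or the number of machines.

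Together with [5], this shows that under ETH the best dependence on the accuracy is $2^{(1/\epsilon)^{1+o(1)}}$, with or without truthfulness. Our bound does not match that of [13]: its exponent has one more factor $\log(1/\epsilon)$. Whether this factor can be removed remains open.

As in [1, 2, 7, 10], monotonicity comes from optimizing exactly over a set of outcomes that does not depend on the speeds. Call $k$ the *label* of a job set if its work lies in $((1+\epsilon)^{k-1},(1+\epsilon)^k]$. We define an upward closed family of *admissible* label vectors and select its lexicographic optimum. The difficulty is that the output must have *exactly* the selected labels, with respect to the true job sizes. Rounding the jobs, however finely, can push a set across a threshold. We deal with this in three steps.

1. For the machines with large work, we show that $O(d)$ configurations suffice, where $d=\Theta(\epsilon^{-1}\log(1/\epsilon))$, and that they can be described with $O(d\log d)$ bits in total.

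2. We guess only the leading digits of their multiplicities. This fixes the actual jobs of most of these machines. The others draw their jobs from one narrow window of ranks in each size class. As the window slides upward, a configuration changes its label at most once. So in some window no configuration is ambiguous, and an integer program can count labels exactly.

3. The machines with small work are treated fractionally. A configuration that takes all its jobs at a common, uniformly distributed quantile has a fixed distribution of labels, so label counts become linear. A bipartite matching and a small reserve of jobs then realize *any* prescribed rounding of these counts.

Several ingredients are borrowed. Using two very different precisions, together with a fixed order inside each job class, comes from [6]. Our quantiles are a deterministic relative of the job smoothing of [7]. The rounding grid is due to Berndt, Deppert, Jansen and Rohwedder [4]. The representation of configurations by binary trees is Jansen's [13], and resembles Dyckhoff's one-cut model [8]. Solutions with few distinct configurations appear in [9, 14]. Restricting integrality to the large machines is standard in the EPTAS literature [3, 12].

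### 1.3 Preliminaries

Let $J$ be the set of jobs, ordered by size with ties broken by index, and let $m\ge2$. We scale the sizes so that the smallest is 2. The work of a job set $P$ is $|P|$, the cardinality of a set $X$ is $\#X$, and logarithms are binary. We assume that $\epsilon\le1/4$ is a power of two, and put
$$\delta=\epsilon/128,\qquad K=1/\delta\ge512 .$$

**Definition 1** (labels). *Let $\theta_k=(1+\epsilon)^k$ and $\ell(W)=\min\{k\ge0: W\le\theta_k\}$. The* label *of a job set $P$ is $\ell(|P|)$; it is $0$ only for $P=\emptyset$. Let $H=\ell(|J|)+2$.*

**Definition 2** (job classes). *The* grid *is $G=\{a2^e: a,e\in\mathbb Z,\ K\le a<2K\}$. Let $\overline p$ be the least grid value that is at least $p$. The jobs with $\overline p=v$ form* class $v$. *The* rounded work *of $P$ is $\|P\|=\sum_{j\in P}\overline p_j$.*

Consecutive grid values have ratio at most $1+\delta$. So every nonempty multiset $P$ of jobs satisfies
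$$\frac{\|P\|}{1+\delta}<|P|\le\|P\|,\qquad \ell(|P|)\in\{\ell(\|P\|)-1,\ \ell(\|P\|)\}.\tag{1}$$

**Definition 3** (safe values). *For $k\ge1$ let $S_k=[(1+4\delta)\theta_{k-1},\,(1-4\delta)\theta_k]$. A number is* safe *if it lies in some $S_k$.*

**Lemma 1.** *(a) If $A\in S_k$ and $\|P\|$ differs from $A$ by at most $2\delta A$, then $P$ has label $k$.*

*(b) For every $X\ge1$ there is a safe grid value in $(X,(1+11\delta)X]$.*

*Proof.* Part (a) follows from (1), since $(1-2\delta)(1+4\delta)>1+\delta$ and $(1+2\delta)(1-4\delta)<1$.

For (b), let $v\le(1+\delta)X$ be the first grid value above $X$. If $v$ is not safe, then $(1-4\delta)\theta_k<v<(1+4\delta)\theta_k$ for some $k\ge0$. The first grid value that is at least $(1+4\delta)\theta_k$ lies in $S_{k+1}$. It is at most $(1+\delta)^2\frac{1+4\delta}{1-4\delta}X\le(1+11\delta)X$. □

We use two known results.

**Fact 1** (Archer and Tardos [2]). *Let $w_i(b)$ be the work of machine $i$ when it reports speed $1/b$ and the other reports are fixed. Suppose that every such function is non-increasing and vanishes for large $b$. Then the payments $b\,w_i(b)+\int_b^\infty w_i(u)\,du$ make the mechanism truthful, and truthful machines have nonnegative utility.*

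**Fact 2** (Lenstra [17], Kannan [15]; see [3, Section 2]). *A rational mixed integer linear program with $r$ integer variables can be solved, or found infeasible, deterministically in time $2^{O(r\log r)}$ times a polynomial in its encoding length.*

## 2 Menus

In this section we show that the large jobs of the large machines can be repacked into few configurations, and that all the necessary lists of configurations can be enumerated. Fix a power of two $B$, which will estimate the largest work in an allocation. Put
$$\beta=\delta^7B,\qquad \tau=\delta^8B,\qquad V=G\cap(\tau,2B],\qquad d=\#V=K(8\log K+1).$$

**Definition 4** (configuration, bin). *A* configuration *is a vector $C\in\mathbb Z_{\ge0}^V$, read as a request for $C(v)$ jobs of class $v$. Let $\|C\|=\sum_v vC(v)$. A* bin *is a pair $(v,C)$ with $v\in V$ and $\|C\|\le v$.*

**Definition 5** (cutting tree). *A* cutting tree *is a rooted tree whose nodes have values in $V$. Each node, of value $v$ say, is resolved by one of the following rules.*

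(T1) *Job rule: the node is a leaf and requests one job of class $v$.*

(T2) *Cut rule: the node has zero, one or two children. Their values are specified by the rule, are smaller than $v$, and sum to at most $v$.*

*In addition, a tree with root value $v$ uses the* root rule *of $v$ once. The vector $\omega(T)$ counts how often $T$ uses each rule. The* bin of $T$ *consists of its root value and the configuration of its requests.*

The values on an antichain of a cutting tree sum to at most the root value. So the bin of $T$ is indeed a bin, and every entry of $\omega(T)$ is at most $2B/\tau=2K^8$. There are $O(d^3)$ rules.

The next lemma is essentially [13, Lemma 3.3], which builds on [4]. We include the proof for completeness.

**Lemma 2.** *If $v\in V$ and $(1+16\delta)\|C\|\le v$, then $(v,C)$ is the bin of a cutting tree.*

*Proof.* If $C=0$, use a cut without children. Otherwise start with one leaf for each requested job. While two roots have values $a2^e$ and $a'2^e$ with $K\le a,a'<2K$ and $a\equiv a'\pmod 2$, join them under a new root. Its value is their sum, which is a grid value.

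In the end the root values $a_1\le\dots\le a_r$ sum to $\|C\|$, and at most two of them lie in each interval $[2^e,2^{e+1})$. Hence $A_j:=a_1+\dots+a_j\le8a_j$.

Join the remaining trees in this order, using root values $A'_1=a_1$ and $A'_j=\overline{A'_{j-1}+a_j}$. By induction $A'_j\le(1+16\delta)A_j$, because the $j$th rounding adds at most $\delta(A'_{j-1}+a_j)\le2\delta A_j\le16\delta a_j$. Thus $A_r'\le v$. If the inequality is strict, add a root of value $v$ with one child. □

Call a real vector $x\ge0$, indexed by the rules, *balanced* if for every $v\in V$ it creates as many nodes of value $v$ (as roots or children) as it resolves (by job or cut rules). Every $\omega(T)$ is balanced.

**Lemma 3.** *(a) Given only the support $E$ of a nonzero balanced vector, one can construct a cutting tree $T(E)$ that uses only rules of $E$.*

*(b) An integral balanced vector can be decomposed into vectors $\omega(T)$ of cutting trees.*

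*Proof.* (a) The largest value that occurs in a rule of $E$ is not created as a child. By balance, $E$ therefore contains a root rule. Start with the first root rule of $E$ in a fixed order, and resolve each node by the first rule of $E$ that applies to its value. Such a rule exists by balance. The process ends because values decrease.

(b) Create all the roots. Then go through $V$ in decreasing order, resolving the nodes of value $v$ by the rules for $v$ with their given multiplicities. By balance the numbers agree. □

**Theorem 1.** *In time $2^{O(d\log d)}$ one can list a family of sets of bins, called* menus, *each with at most $18d$ elements, such that the following holds. Let $C_1,\dots,C_h$ be configurations, and let $v_1,\dots,v_h\in V$ satisfy $(1+16\delta)\|C_i\|\le v_i$. Then there are a menu $M$ and configurations $C'_i$ with*
$$(v_i,C'_i)\in M\ \text{ for all } i,\qquad \sum_iC'_i=\sum_iC_i .$$

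*Proof.* *1. (small support)* We use the argument of Eisenbrand and Shmonin [9], with the column norms counted as in [3]. Take the trees given by Lemma 2 and add up their vectors. Among all integral balanced vectors that agree with this sum on the root and job rules, let $x$ be the lexicographically smallest.

Suppose that $x$ uses $s$ different cut rules. Each contributes to the balance equations a vector in $\mathbb Z^V$ of $\ell_1$-norm at most 3. If two different subsets of these rules had the same total contribution, their difference could be both added to and subtracted from $x$. This would contradict the minimality of $x$. Counting the integer vectors of $\ell_1$-norm at most $3s$, we get
$$2^s\le2^d\binom{3s+d}{d}\le\bigl(2e(3s/d+1)\bigr)^d .$$
This forces $s<7d$. So the support of $x$ has at most $9d$ elements.

*2. (peeling)* While the current vector is nonzero and has support $E$, subtract from it the largest real multiple of $\omega(T(E))$ that keeps it nonnegative. The vector stays balanced and its support shrinks. Thus $x=\sum_r\lambda_r\,\omega(T_r)$ with at most $9d$ terms. List the rules in the support of $x$ in the order in which they vanish. Every $T_r$ equals $T(E)$ for a suffix $E$ of this list.

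*3. (remainder)* The vector $x^\circ=x-\sum_r\lfloor\lambda_r\rfloor\,\omega(T_r)$ is integral and balanced, and is supported on the list. It has at most $9d$ roots, and its entries are at most $18dK^8$. Decompose it by Lemma 3(b). The resulting trees, together with $\lfloor\lambda_r\rfloor$ copies of each $T_r$, have root values $v_1,\dots,v_h$ and request $\sum_iC_i$ in total. Their configurations are the $C'_i$.

*4. (enumeration)* Enumerate all lists of at most $9d$ rules. For each list, enumerate all integral balanced vectors $x^\circ$ supported on it that obey the two bounds above. The corresponding menu consists of the bins of the trees of $x^\circ$ and the bins of the trees $T(E)$, where $E$ runs over the suffixes for which the construction succeeds. Since $K\le d$, there are $2^{O(d\log d)}$ choices. □

## 3 Frames

A *frame* records the discrete choices that we enumerate. It depends on the jobs, on $m$ and on $\epsilon$, but not on the speeds.

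We describe a job set by a *pattern*. A pattern has slots for individual jobs, and may also ask for a volume of much smaller jobs, which we call *sand*.

**Definition 6** (pattern). *A pattern $R$ consists of a vector $C_R$ of slots, a* total *$A_R\ge\|C_R\|$ and a* grain *$g_R$. Its* demand *is $\sigma_R=A_R-\|C_R\|$. It is either* plain, *meaning that $\sigma_R=0$ and $C_R\neq0$, or* filled, *meaning that $\sigma_R>0$ and $A_R$ is a safe grid value.*

*In a* heavy *pattern, $C_R$ is a configuration and $g_R=\tau$. If a heavy pattern is filled, we require $\beta/2\le A_R\le2B$.*

Let $L=K^3$, so that $L>37d$, and let $\Delta=8\delta^5B$.

**Definition 7** (frame). *A frame consists of:*

(F1) *a power of two $B$ with $2\le B<2\|J\|$;*

(F2) *a mode, which is either* open, *with a label $1\le k_0\le H$, or* closed, *with a configuration $C_0$ that uses only classes above $\delta B$ and has $\|C_0\|\le B$;*

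(F3) *a menu for $B$, at most $37d$ heavy patterns $R_1,R_2,\dots$ whose configurations occur in the menu, and for each $R_r$ a number $b_r\le m$ of the form $a2^e$ with integers $0\le a<2L$ and $e\ge0$;*

(F4) *a window index $u\in\{1,\dots,L\}$.*

A frame divides the jobs in three steps. We discard it if some step asks for more jobs than are available.

*1. (the set $Z$)* In a closed frame, $Z$ consists of all jobs of class at most $\delta B$ and the first $C_0(v)$ jobs of each class $v$.

In an open frame, $Z$ is the *reserve*. First take jobs of class at most $\tau$ in increasing order, until their rounded work reaches $\Delta$ or none is left. These form the *sand reserve*. Then, from what remains of each class $v\le\beta$, take the first $K^4$ and the last $K^4$ jobs, or all of them if there are fewer than $2K^4$. These form the *low* and the *high reserve* of the class. The grid values up to $\beta$ sum to at most $3K\beta$, so in an open frame
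$$\|Z\|\le\Delta+\tau+6K^5\beta\le\delta B.\tag{2}$$

*2. (windows and bulk)* For $v\in V$, let $n_v$ be the number of jobs of class $v$ outside $Z$. Cut the first $L\lfloor n_v/L\rfloor$ of them into $L$ consecutive blocks of equal length. The $u$th block is the *window* of the class.

Create $b_r$ *bulk copies* of each $R_r$. Fill their slots in a fixed order with jobs outside $Z$, using the window of a class only after its other jobs are exhausted. The label of a plain bulk copy is the label of its job set. The label of a filled one is $\ell(A_{R_r})$.

*3. (types)* The jobs that are neither in $Z$ nor in a bulk copy are grouped into *types*. A class has up to two types: its remaining window jobs (the *window type*) and its other remaining jobs. Empty types are ignored. Type $t$ has $n_t$ jobs, of class $\overline p_t$.

From now on the slots of a pattern refer to types, and $\|C\|=\sum_t\overline p_tC(t)$. The slots of a heavy pattern refer to window types.

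**Definition 8** (light pattern). *Let $w$ be a power of two with $2\le w\le\beta$. A* light *pattern of* scale *$w$ has slots only for types of class in $(\delta w,w]$. It satisfies $\|C_R\|\le w$ and $g_R=\delta w$. If it is filled, we require $w/2<A_R\le2w$.*

Every filled pattern, heavy or light, satisfies
$$g_R\le\tau\qquad\text{and}\qquad g_R\le2\delta A_R.\tag{3}$$

**Definition 9** (label distribution). *For $y\in(0,1]$, the job of type $t$* at quantile $y$ *is its $\lceil yn_t\rceil$th job. For a plain pattern $R$, let $f_R(y)$ be the work obtained by putting into every slot the job at quantile $y$ of its type, repetitions allowed. Let*
$$U_{R,k}=\{y\in(0,1]:\ell(f_R(y))=k\}.$$
*For a filled pattern, let $U_{R,k}=(0,1]$ if $k=\ell(A_R)$, and $U_{R,k}=\emptyset$ otherwise. Let $\varphi_R(k)$ be the length of $U_{R,k}$.*

The function $f_R$ is a non-decreasing step function. By (1), the sets $U_{R,k}$ partition $(0,1]$ into at most two intervals. A heavy pattern $R_r$ is *usable* if all the window types it needs exist and $\varphi_{R_r}(k)=1$ for some $k$.

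**Lemma 4.** *There are at most $2^{O(d\log d)}H^2m$ frames. Each has $2^{O(d\log d)}H$ light patterns.*

*Proof.* There are $O(H)$ values of $B$, at most $H+(d+1)^K$ modes, $2^{O(d\log d)}$ menus, and $L$ window indices. Given the menu, there are $(d\,L\,(1+\log m))^{O(d)}$ choices in (F3). Moreover $(1+\log m)^{O(d)}\le2^{O(d\log d)}m$, as one sees by distinguishing whether $\log m\le d^2$.

There are $O(H)$ scales. A light pattern of a given scale has fewer than $K$ slots, chosen from at most $2K\log K$ types, and $O(K)$ possible totals. □

## 4 The program $\Pi_\Phi$

In Section 4.1 we attach a mixed integer program to every frame $\Phi$, and use these programs to define admissible label vectors. In Section 4.2 we show that every allocation is approximated by an admissible vector.

### 4.1 The definition of $\Pi_\Phi$

The program has an integer variable $x_R\ge0$ for each usable heavy pattern, and a real variable $x_R\ge0$ for each light pattern. For each type $t$, a real variable $z_t\ge0$ counts the jobs of this type that occupy no slot. Let $D(g)$ be the total demand of grain at most $g$. That is, $D(g)$ is $\sum_{R:\,g_R\le g}\sigma_Rx_R$ plus, if $g=\tau$, the demands of the bulk copies. The constraints are:

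(P1) $\ \sum_RC_R(t)\,x_R+z_t=n_t$ for every type $t$;

(P2) $\ D(g)\le\sum_{t:\,\overline p_t\le g}\overline p_tz_t$ for $g=\tau$ and for every grain $g$ of a light pattern;

(P3) in a closed frame, $z=0$. In an open frame, the quantity $Y=\|Z\|+\sum_t\overline p_tz_t-D(\tau)$ satisfies $Y\in S_{k_0}$ and $Y\ge B/2$.

Besides the copies of patterns, a solution describes one *special set*. In a closed frame this is $Z$, with its actual label. In an open frame it consists of everything that is left over; its planned rounded work is $Y$ and its planned label is $k_0$.

**Definition 10** (plan). *The* plan *of a solution of $\Pi_\Phi$ is the vector $(\mu_k)_{k\ge1}$ with*
$$\mu_k=\#\{\text{bulk copies and special sets of label }k\}+\sum_R\varphi_R(k)\,x_R .$$

**Definition 11** (admissible vector). *For $c\in\{0,\dots,H\}^m$ let $N_k(c)=\#\{i:c_i\ge k\}$. The vector $c$ is* admissible *if the plan of some solution of some $\Pi_\Phi$ satisfies*
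$$\sum_{k'\ge k}\mu_{k'}\le N_k(c)\qquad\text{for all }k\ge1.\tag{4}$$

Admissibility does not depend on the speeds, and it is preserved when coordinates of $c$ increase. For a fixed $c$, the conditions (4) are linear in the variables of $\Pi_\Phi$.

### 4.2 Approximation ratio of admissible vectors

**Theorem 2.** *Let $(P_1,\dots,P_m)$ be any allocation. Put $c_i=\ell(|P_i|)+2$ if $P_i\ne\emptyset$, and $c_i=0$ otherwise. Then $c$ is admissible.*

*Proof.* We construct a frame and a solution in which each machine $i$ contributes total mass at most 1 to the plan, all of it at labels at most $c_i$. This implies (4). We may freely exchange jobs of the same class, since this changes no rounded work.

*1. (special set)* Let $i_0$ be a machine of largest rounded work $W_0$, and choose $B$ with $B/2<W_0\le B$. Put $k_0=\ell(W_0+\delta B)+1$ and $\theta=\theta_{k_0-1}$. Then $\theta>B/2$. Also $W_0+\delta B\le(1+2\delta)(1+\delta)|P_{i_0}|$, which gives $k_0\le c_{i_0}$.

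Move the reserve for $B$ to machine $i_0$. By (2), its rounded work is still at most $\theta$. Then move further jobs of class at most $\delta B$ to it, one at a time, until its rounded work reaches $(1+4\delta)\theta$ or no such job remains elsewhere.

If the value is reached, we choose the open mode with label $k_0$. The rounded work $Y_0$ of $i_0$ then satisfies
$$(1+4\delta)\theta\le Y_0\le(1+4\delta)\theta+\delta B.\tag{5}$$

Otherwise we choose the closed mode, with $C_0$ describing the jobs of $i_0$ of class above $\delta B$. After exchanges within classes, $i_0$ holds exactly $Z$. Its rounded work is below $\theta_{k_0}$, so its label is at most $k_0$.

In both cases $Z$ is on machine $i_0$. Every other machine $i$ now has rounded work $W_i\le\|P_i\|\le B$. Call it *heavy* if $W_i>\beta$, and *light* if $0<W_i\le\beta$.

*2. (heavy machines)* For a heavy machine $i$, let $C_i$ describe its jobs of class above $\tau$. Its other jobs are sand. Let $\Gamma$ be the total rounded work of the sand on heavy machines.

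Put $v_i=\overline{(1+16\delta)W_i}\in V$. Theorem 1 gives a menu and configurations $C'_i$, and
$$\Gamma=\sum_i(W_i-\|C_i\|)\le\sum_i(v_i-\|C_i'\|).$$
Let $v_i^+$ be the first safe grid value above $v_i$. By Lemma 1(b),
$$v_i^+\le(1+29\delta)W_i\le\min\{2B,\ (1+\epsilon)|P_i|\}.\tag{6}$$

Go through the heavy machines in any order. Give machine $i$ the filled pattern with slots $C_i'$ and total $v_i^+$, as long as the demands sum to at most $\Gamma$. If there is a heavy machine at all, this process stops at some machine $i$, with an unassigned amount $\rho<v_i^+-\|C'_i\|$ of sand.

If $\rho>22\delta B$, put $X=\|C'_i\|+\rho<2B$. Since sand exists, $\tau\ge2$, so Lemma 1(b) gives a safe grid value $A\in(X/(1+11\delta),X]$. Then $X-A\le22\delta B<\rho$. Hence $A>\|C_i'\|$, and also $A>X/2>\beta/2$. We give machine $i$ the filled pattern with slots $C'_i$ and total $A$.

Every heavy machine that still has no pattern gets the plain pattern with slots $C_i'$, or nothing if $C'_i=0$.

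At most $22\delta B$ of the sand remains unassigned. At most $2\cdot18d+1\le37d$ different patterns $R_r$ are used. By (6), each machine $i$ contributes only at labels at most $\ell(|P_i|)+1$.

*3. (bulk and window)* Suppose that $R_r$ is used $a_r$ times. Obtain $b_r$ from $a_r$ by setting all but the leading $\log L+1$ binary digits to zero. Then $a_r-b_r\le a_r/L$. Since $\sum_ra_rC_{R_r}(v)\le n_v$, integrality gives
$$\sum_r(a_r-b_r)\,C_{R_r}(v)\le\lfloor n_v/L\rfloor\qquad\text{for all }v\in V.\tag{7}$$

Consider a plain $R_r$ with $a_r>b_r$. By (7), the blocks of all its classes are nonempty. Let $\mathrm{lo}(u)$ be the work obtained by putting into each slot the first job of the $u$th block of its class. Define $\mathrm{hi}(u)$ in the same way with the last job. Then
$$\mathrm{lo}(1)\le\mathrm{hi}(1)\le\mathrm{lo}(2)\le\dots\le\mathrm{hi}(L).$$
By (1), these numbers have at most two different labels. So $\ell(\mathrm{lo}(u))\ne\ell(\mathrm{hi}(u))$ for at most one $u$. As $L>37d$, some $u$ is exceptional for none of these patterns. This $u$ completes the frame.

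The bulk uses window jobs last. Hence the window type of class $v$ has
$$\min\Bigl\{\lfloor n_v/L\rfloor,\ n_v-\sum_rb_rC_{R_r}(v)\Bigr\}$$
jobs, which is at least the left side of (7). Therefore every $R_r$ with $a_r>b_r$ is usable, and we set $x_{R_r}=a_r-b_r$.

We now exchange jobs within classes, outside $Z$, so that the bulk copies hold the jobs prescribed by the frame and the slots of the other heavy copies hold jobs of window types. The light machines, the sand and machine $i_0$ keep their numbers of jobs from each class.

*4. (light machines)* For a light machine $i$, choose the scale $w$ with $w/2<W_i\le w$. Let $C$ count, by type, its jobs of class above $\delta w$. Its other jobs are sand, of rounded work $\rho=W_i-\|C\|$.

Take a safe grid value $A\in(W_i,(1+11\delta)W_i]$, and put $\lambda=\rho/(A-\|C\|)\in[0,1)$. Add $\lambda$ to the variable of the filled pattern of scale $w$ with slots $C$ and total $A$. If $C\ne0$, add $1-\lambda$ to the variable of the plain pattern of scale $w$ with slots $C$. This uses exactly the slots $C$ and creates demand exactly $\rho$. All its mass lies at labels at most $\ell(A)\le\ell(|P_i|)+1$.

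*5. (constraints)* Let $z_t$ count the jobs of type $t$ that are sand or lie on machine $i_0$. Then (P1) holds. Every demand is backed by sand of class at most its grain, so (P2) holds.

In the closed case there is no sand, and $i_0$ holds only $Z$. Hence $z=0$.

In the open case, $Y$ equals $Y_0$ plus the unassigned sand. By (5) and $B<2\theta$,
$$(1+4\delta)\theta\le Y\le(1+4\delta)\theta+23\delta B\le(1+50\delta)\theta\le(1-4\delta)\theta_{k_0}.$$
Thus $Y\in S_{k_0}$ and $Y\ge B/2$, which is (P3). □

In particular, the vector $(H,\dots,H)$ is admissible.

## 5 The deterministic algorithm

The algorithm first selects an admissible vector (Section 5.1), and then constructs an allocation with exactly these labels (Section 5.2). We bound its approximation ratio and running time in Section 5.3, and prove monotonicity in Section 5.4.

### 5.1 Computing an optimal label vector

Order the pairs $(i,k)$, for $1\le i\le m$ and $1\le k\le H$, by decreasing $\theta_k/s_i$. Ties are broken by increasing $i$. The *string* of a vector $c$ has one bit for each pair, in this order. The bit at $(i,k)$ is 1 if and only if $c_i\ge k$. We write $e_i$ for the $i$th unit vector.

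> **Procedure 1** OPTLABELS
>
> 1. Set $c:=(H,\dots,H)$.
> 2. For each pair $(i,k)$ in the above order: if $c_i=k$ and $c-e_i$ is admissible, set $c:=c-e_i$.
> 3. Output $c$.

**Lemma 5.** *OPTLABELS outputs the admissible vector $c^*$ with the lexicographically smallest string. Let $\nu_k=\#\{i:c^*_i=k\}$. Every plan $\mu$ that satisfies (4) for $c^*$ has $|\nu_k-\mu_k|<1$ for all $k\ge1$.*

*Proof.* We show by induction that $c\ge c^*$, and that the two strings agree on the pairs processed so far. Consider the next pair $(i,k)$.

If $c_i^*\ge k$, no decrement takes place, since it would produce an admissible vector with a smaller string than $c^*$.

Suppose that $c^*_i<k$. Then $c_i\le k$, because $k=H$ or the strings agree at $(i,k+1)$. Also $c_i\ge k$, because $(i,k)$ has not been processed yet. The vector $c-e_i\ge c^*$ is admissible, so the decrement takes place. This proves the first claim.

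Write $N_k=N_k(c^*)$ and $\mu_{\ge k}=\sum_{k'\ge k}\mu_{k'}$. We claim that
$$0\le N_k-\mu_{\ge k}<1 .$$
This is clear if $N_k=0$. Otherwise let $k'$ be the least entry of $c^*$ that is at least $k$, so that $N_{k'}=N_k$. Decreasing this entry by one lowers only $N_{k'}$, and the resulting vector is not admissible. Hence $\mu_{\ge k}\ge\mu_{\ge k'}>N_k-1$. Subtracting the claim for $k+1$ from the claim for $k$ gives $|\nu_k-\mu_k|<1$. □

### 5.2 Constructing the final job allocation

**Theorem 3.** *Let a solution of $\Pi_\Phi$ have plan $\mu$, and let $\nu$ be an integer vector with $|\nu_k-\mu_k|<1$ for all $k\ge1$. Then $J$ can be partitioned into nonempty sets, exactly $\nu_k$ of which have label $k$. The partition can be computed in time polynomial in the sizes of the input, the program and the solution.*

*Proof.* We refer to the following construction as Procedure PARTITION.

*1. (sparsification)* Fix a scale $w$. Its variables enter the program and the plan only through the sums $\sum_RC_R(t)x_R$, $\sum_R\varphi_R(k)x_R$ and $\sum_R\sigma_Rx_R$ over this scale. At most $2K\log K$ types are involved. The labels involved belong to works in $(\delta w/2,2w]$, so there are at most $K\log K$ of them.

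Replace the variables of the scale by a basic nonnegative solution with the same sums. Afterwards, every scale has at most $3K\log K+1\le K^2$ patterns with $x_R>0$.

*2. (rounding)* Let $\xi_{R,k}=\varphi_R(k)x_R$. This is an integer for heavy patterns. We have $\nu_k\in\{\lfloor\mu_k\rfloor,\lceil\mu_k\rceil\}$, and $\mu_k-\sum_R\xi_{R,k}$ is an integer. So we can round each $\xi_{R,k}$ up or down in such a way that $\mu_k$ becomes $\nu_k$.

Create $\lfloor\xi_{R,k}\rfloor$ *regular* copies of $R$ with intended label $k$. Create one more, *extra* copy if $\xi_{R,k}$ was fractional and is rounded up.

A scale $w$ has at most $2K^2$ fractional values $\xi_{R,k}$, and its totals are at most $2w$. Therefore the rounding errors, weighted by the totals $A_R$, sum to at most
$$\sum_{w\le\beta}2K^2\cdot2w\le8K^2\beta=\Delta.\tag{8}$$
It remains to give every copy its intended label.

*3. (slots of regular copies)* Consider a slot of type $t$ in a regular copy of $R$ with intended label $k$. Distribute it fractionally over the jobs of type $t$, by choosing $y$ uniformly in $U_{R,k}$ and taking the job at quantile $y$.

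A job of type $t$ corresponds to an interval $F$ of quantiles of length $1/n_t$. By (P1), the total weight it receives is
$$\sum_{R,k}\lfloor\xi_{R,k}\rfloor\,C_R(t)\,\frac{\mathrm{length}(U_{R,k}\cap F)}{\varphi_R(k)}\ \le\ \frac1{n_t}\sum_RC_R(t)x_R\ \le\ 1,$$
where the first sum is over the pairs with $\varphi_R(k)>0$. By Hall's theorem, the slots can be matched to distinct jobs using only pairs of positive weight. At least $z_t$ jobs of type $t$ remain unmatched.

Every job of a plain copy lies at some quantile in $U_{R,k}$. Let $y^-$ and $y^+$ be the smallest and the largest of these quantiles. The work of the copy lies between $f_R(y^-)$ and $f_R(y^+)$, and both have label $k$. So the copy has label $k$.

In a closed frame, (P2) and $z=0$ exclude filled copies, and all types are too large for light patterns. Thus nothing was rounded and all jobs of all types are matched. Adding the bulk copies and $Z$ completes the partition. From now on the frame is open.

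*4. (slots of extra copies)* Extra copies are light, and we fill their slots from the low and high reserves. If a class has a type, both of its reserves contain $K^4$ jobs. The class is used by at most $\log K$ scales. Each of these has at most $2K^2$ extra copies, with fewer than $K$ slots each. As $2K^3\log K\le K^4$, either reserve alone would suffice.

A filled copy takes low reserve jobs. For a plain copy of $R$ with intended label $k$, pick any $y\in U_{R,k}$. By (1) there are two cases.

- If $k=\ell(\|C_R\|)$, take high reserve jobs. The work lies between $f_R(y)$ and $\|C_R\|$, so the label is $k$.
- If $k=\ell(\|C_R\|)-1$, take low reserve jobs. The work is at most $f_R(y)$, so the label is at most $k$. By (1) it is exactly $k$.

*5. (sand)* Lay out all jobs not yet placed on a line, in increasing order, giving job $j$ an interval of length $\overline p_j$. Starting from the same origin, lay out the filled copies (bulk, regular and extra) by increasing grain. Each gets a half-open interval whose length is its demand, and receives the jobs whose intervals begin in it.

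Consider a filled copy of grain $g$. Then $D(g)>0$, so by (P2) there is a type of class at most $g\le\tau$. The sand reserve therefore did not run out of jobs. It has rounded work at least $\Delta$, and all its jobs have class at most $g$.

Together with step 3 and (P2), this shows that the jobs of class at most $g$ cover an initial segment of length at least $D(g)+\Delta$. By (8), the interval of our copy ends within this segment. Hence the rounded work it receives differs from its demand by at most $g$. By (3) and Lemma 1(a), the copy has its intended label.

The same argument shows that the total amount of sand handed out exceeds the total demand of the copies by at most $\tau$.

*6. (special set)* The remaining jobs form the special set. By (P1),
$$Y=\|J\|-\sum_rb_rA_{R_r}-\sum_RA_Rx_R .$$
By (8) and step 5, the rounded work of the special set differs from $Y$ by at most $\Delta+\tau\le\delta B\le2\delta Y$. By (P3) and Lemma 1(a), its label is $k_0$. □

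### 5.3 The monotone EPTAS

> **Algorithm 2** EPTAS
>
> Input: the jobs, the reported speeds, and $\epsilon$.
>
> 1. Compute $c^*$ by OPTLABELS.
> 2. Take the first frame $\Phi$, in a fixed order, for which $\Pi_\Phi$ together with (4) for $c^*$ is feasible. Compute a solution by Fact 2.
> 3. Run PARTITION with $\nu_k=\#\{i:c_i^*=k\}$.
> 4. For each $k\ge1$, give the sets of label $k$ to the machines with $c^*_i=k$, in order of index.

By Lemma 5 and Theorem 3, the algorithm is well defined. We make all choices in steps 2–4 deterministically, without looking at the speeds. The algorithm then has two properties:

(L1) the job set of machine $i$ has label exactly $c_i^*$;

(L2) the allocation depends on the speeds only through $c^*$.

**Theorem 4.** *Algorithm EPTAS outputs an allocation of makespan at most $(1+4\epsilon)OPT$, in time $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}+\langle I\rangle^{O(1)}$.*

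*Proof.* For a nonzero vector $c$, let $T(c)=\max_{i:\,c_i\ge1}\theta_{c_i}/s_i$. This is the value $\theta_k/s_i$ of the first pair at which the string of $c$ has a 1. So $c^*$ minimizes $T$ among the admissible vectors.

Applying Theorem 2 to an optimal allocation gives an admissible $c$ with
$$T(c)\le(1+\epsilon)^3OPT\le(1+4\epsilon)OPT.$$
By (L1), the makespan of the output is at most $T(c^*)\le T(c)$.

We have $H=O(\langle I\rangle/\epsilon)$, and OPTLABELS makes at most $mH$ admissibility tests. Each test solves one program per frame. By Lemma 4, both the number of frames and the encoding length of each program are at most $2^{O(d\log d)}\langle I\rangle^{O(1)}$. The programs can also be written down within this time, since each $\varphi_R$ is found by evaluating the step function $f_R$ at its at most $n$ breakpoints. A program has at most $37d$ integer variables.

By Fact 2 and Theorem 3, the total time is $2^{O(d\log d)}\langle I\rangle^{O(1)}$. The stated bound follows from $d=O(\epsilon^{-1}\log(1/\epsilon))$ and the inequality $ab\le a^2+b^2$. □

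### 5.4 Monotonicity

**Theorem 5.** *Algorithm EPTAS is monotone. More precisely, if one machine raises its reported speed, then either its work strictly increases or the whole allocation stays the same.*

*Proof.* Suppose that machine $i$ raises its speed. Let $c$ and $c'$ be the vectors selected before and after the change. Both are admissible for both inputs.

If $c'_i>c_i$, the work of machine $i$ strictly increases by (L1). If $c'=c$, the allocation is unchanged by (L2).

It remains to exclude that $c_i'\le c_i$ and $c'\ne c$. Let $(j,k)$ be the first pair, in the old order, at which the strings of $c$ and $c'$ differ. Since $c$ was optimal, $c_j<k\le c'_j$. In particular $j\ne i$.

The change of speed preserves the relative order of the pairs of all other machines, and can only move pairs of machine $i$ later. So $(j,k)$ is also the first difference in the new order. Then $c$ has a smaller string than $c'$ in the new order, contradicting Lemma 5. □

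**Corollary 1.** *For every $0<\epsilon\le1/2$ there is a deterministic truthful $(1+\epsilon)$-approximate mechanism for $Q||C_{\max}$ in which truthful machines have nonnegative utility. It computes the allocation and all payments in time $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}+\langle I\rangle^{O(1)}$.*

*Proof.* Run EPTAS with a power of two in $(\epsilon/8,\epsilon/4]$ as its accuracy. Fix a machine $i$ and the other reports, and let $i$ report speed $1/b$. The order of the pairs changes only at the at most $mH^2$ values of $b$ with $b\,\theta_k=\theta_{k'}/s_j$ for some $j\ne i$. So $w_i$ is constant between consecutive such values, and it is non-increasing by Theorem 5.

Beyond the largest of these values, all pairs of machine $i$ come first. Applying Theorem 2 to an allocation that puts all jobs on another machine gives an admissible vector with $c_i=0$. Hence $w_i(b)=0$ for such $b$.

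Fact 1 therefore applies, and each payment can be computed exactly with $O(mH^2)$ further runs of the algorithm. These runs fit within the stated time bound. □
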